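\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tp}{^{\mathsf T}}

\begin{document}
\title{An isoperimetric theorem for polytopes with few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the isoperimetric problem for convex polytopes in $\R^d$ with at most
$d+k$ vertices, whose solution was known in general dimension only for $k\le2$.
We solve it for every $k$, as soon as $d$ exceeds a fixed power of $k$. Up to
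similarity there is one optimal polytope, the convex hull of $k$ pairwise
orthogonal regular simplices whose dimensions differ by at most one. We also
determine the optimal isoperimetric quotient asymptotically whenever $k=o(d)$.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Which convex polytope in $\R^d$ of given volume and with at most $n$ vertices
has the least surface area? Questions of this kind go back to Steiner; see
\cite{FT} for their history. For $n=d+1$ the answer is the regular simplex
\cite{H}. B\"or\"oczky and B\"or\"oczky Jr.\ \cite{BB} solved the case $n=d+2$,
and for $d=3$ and $n=6$ the answer is the regular octahedron \cite{BB,BK}. To
our knowledge, no case with $d\ge4$ and $n\ge d+3$ has been solved. The
classical tool, Steiner symmetrization, is hard to use here because it usually
creates new vertices.

Our main result, Theorem \ref{main}, solves the problem for $n=d+k$, for every
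$k\ge 2$ and all $d\ge k^{c_0}$, where $c_0$ is an absolute constant. As an
application we find, in the same range, the polytopes of least volume and of
least surface area that contain a given ball, see Corollary \ref{ball}. For
smaller $d$ we do not determine the optimum. There we prove a bound that is
asymptotically sharp whenever $k=o(d)$, see Theorem \ref{asymp}.

The proof studies a random facet, chosen with probability proportional to its
area. If the polytope is nearly optimal, then the $k$ vertices outside this
facet are, with high probability, at nearly equal distances from it. An exchange
relation between adjacent facets turns this information into a partition of the
vertices into $k$ classes, and finally determines the combinatorial type.

Orthogonal sums of simplices also appear in the work of Horv\'ath and L\'angi
\cite{HL} on polytopes of largest volume inscribed in a sphere. When the number
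of facets is prescribed instead of the number of vertices, the order of
magnitude of the best isoperimetric quotient was found by Ball, B\"or\"oczky and
Naor \cite{BBN}.

Several of our tools are classical. The covariance matrix of the unit normal
was used in isoperimetric problems by Petty \cite{P}, and we bound it as in the
Cram\'er--Rao inequality. The vectors $z_j$ of Section \ref{proof} are a Gale
transform \cite{G}. The passage from approximate to exact structure follows the
pattern of the stability method of Simonovits \cite{Si}.

\section{Polytopes with $d+k$ vertices}

We fix integers $2\le k\le d$ and put
\[ n=d+k,\qquad m=n/k. \]
All polytopes are convex. For a $d$-dimensional polytope $P\subset\R^d$ with
volume $V$ and surface area $S$, we normalize the isoperimetric quotient as
\[ \tau(P)=\frac{d!}{d^{3d/2}}\cdot\frac{S^d}{V^{d-1}}. \]
It is invariant under similarities and continuous in the Hausdorff metric. We
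can always rescale $P$ so that $S=dV$, and then
\begin{equation}\label{tau}
 \tau(P)=d!\,V\,d^{-d/2}.
\end{equation}

\subsection{Orthogonal sums of simplices}

Let $n_1,\dots,n_k\ge2$ be integers with sum $n$, and let $d_a=n_a-1$. Write
$\R^d$ as an orthogonal sum of subspaces of dimensions $d_1,\dots,d_k$. In the
$a$-th subspace take a regular simplex $\Delta_a$ with centre $0$ and inradius
$\sqrt{d/d_a}$, hence with circumradius $\sqrt{d\,d_a}$.

\begin{definition}
Let $Q(n_1,\dots,n_k)$ be the convex hull of $\Delta_1,\dots,\Delta_k$. When the
$n_a$ differ by at most one, we denote this polytope by $Q_{d,k}$.
\end{definition}

\begin{lem}\label{Q}
Every facet of $Q=Q(n_1,\dots,n_k)$ touches the unit ball, and
$\tau(Q)^2=\prod_a n_a^{n_a}$. This product is smallest exactly when the $n_a$
differ by at most one, and $\tau(Q_{d,k})^2\le m^ne^{k/m}$.
\end{lem}

\begin{proof}
The facet hyperplanes are $\langle\sum_a\sqrt{d_a/d}\,\nu_a,x\rangle=1$, where
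$\nu_a$ is a unit facet normal of $\Delta_a$. They are at distance $1$ from the
origin, so $S=dV$. Moreover
\[ d!\,V=\prod_a d_a!\operatorname{vol}(\Delta_a)
 =\prod_a (d/d_a)^{d_a/2}\,d_a^{d_a/2}\,n_a^{n_a/2}
 =d^{d/2}\prod_a n_a^{n_a/2}, \]
and (\ref{tau}) gives the formula. The second assertion follows from the strict
convexity of $x\log x$. For the last one, use
\[ \sum_a n_a\log(n_a/m)\le\sum_a n_a(n_a/m-1)=\sum_a(n_a-m)^2/m\le k/m. \qedhere \]
\end{proof}

\subsection{Transversal facets}

We call $P$ \emph{generic} if it has exactly $n$ vertices $v_1,\dots,v_n$ and
any $d+1$ of them are affinely independent. Every $d$-polytope with at most $n$
vertices is a limit of generic ones: add vertices just beyond facets, and
perturb. A facet $F$ of a generic polytope is a simplex, so the set
\[ M(F)=\{j: v_j\notin F\} \]
has $k$ elements.

\begin{definition}
Let $A_1,\dots,A_k$ be a partition of $\{1,\dots,n\}$. A facet $F$ is
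\emph{transversal} to it if $M(F)$ contains exactly one element of each class. A
generic polytope is \emph{transversal} if all its facets are transversal to one
and the same partition.
\end{definition}

For a transversal polytope each class has at least two elements, because every
vertex lies on some facet.

\subsection{The isoperimetric inequality}

We can now state the main theorem.

\begin{thm}\label{main}
There is an absolute constant $c_0$ with the following property. Let $k\ge2$ and
$d\ge k^{c_0}$, and write $d+k=n_1+\dots+n_k$ with integers that differ by at
most one. Then every $d$-polytope $P$ with at most $d+k$ vertices satisfies
\[ \frac{S^d}{V^{d-1}}\ \ge\ \frac{d^{3d/2}}{d!}\prod_{a=1}^k n_a^{n_a/2}, \]
with equality if and only if $P$ is similar to $Q_{d,k}$.
\end{thm}

The first step of the proof needs no assumption on $d$ and gives the following.

\begin{thm}\label{asymp}
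For all $2\le k\le d$, every $d$-polytope $P$ with at most $d+k$ vertices
satisfies $\tau(P)^2\ge m^d/\binom{n-1}{d}$. Consequently, as $d/k\to\infty$,
the least surface area of such a polytope of volume $1$ is
\[ (e+o(1))\,\frac{d}{\sqrt k}. \]
\end{thm}

\begin{rem}
The hypothesis $d\ge k^{c_0}$ serves only to show that a nearly optimal generic
polytope is transversal. For $k=2$ every generic polytope is transversal, with
respect to its Radon partition. So the proof recovers the case $n=d+2$ of
\cite{BB} in all dimensions.
\end{rem}

\begin{rem}
The constant $c_0$ is effective, but we have not computed it. It is natural to
expect that $Q_{d,k}$ is optimal for all $k\le d$. We do not prove this. In
particular our method does not reach $k=d$, where $Q_{d,k}$ is the regular
cross-polytope.
\end{rem}

Both theorems are proved in Section \ref{proof}.

\begin{example}
Let $k=3$ and $d=3s$, with $s$ large. The optimal polytope with $d+3$ vertices is
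the convex hull of three congruent, concentric, pairwise orthogonal regular
$s$-simplices, and the sharp inequality is
\[ \frac{S^d}{V^{d-1}}\ge\frac{d^{3d/2}}{d!}\,(s+1)^{(d+3)/2}. \]
\end{example}

\subsection{Polytopes containing a ball}

\begin{cor}\label{ball}
Let $k\ge2$ and $d\ge k^{c_0}$. Among the $d$-polytopes with at most $d+k$
vertices that contain the unit ball, $Q_{d,k}$ has the least volume and the least
surface area. In both cases it is the only minimizer up to congruence.
\end{cor}

\begin{proof}
Such a polytope has $S\le dV$. Hence $S^d/V^{d-1}$ is at most $d^dV$ and at most
$d^{d-1}S$. Both bounds are equalities for $Q_{d,k}$, by Lemma \ref{Q}. Now
apply Theorem \ref{main}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{asymp}}\label{proof}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the Frobenius norm
and $\one$ for a vector of ones. By the Cauchy--Binet formula and the
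Cauchy--Schwarz inequality, any vectors $x_j,y_j\in\R^d$ satisfy
\begin{equation}\label{CB}
 \det\Big(\sum_j x_jy_j\tp\Big)^2\le
 \det\Big(\sum_j x_jx_j\tp\Big)\det\Big(\sum_j y_jy_j\tp\Big).
\end{equation}

Let $P$ be generic, with $S=dV$. Choose a facet $F$ at random, with probability
$\mu(F)=\operatorname{area}(F)/S$. Let $u$ be its outer unit normal and let
$M=M(F)$. Let $X_j$ be the indicator of the event $j\in M$, and put
\[ q_j=\E X_j,\qquad g_j=-\E[X_ju],\qquad
 b_j=b_j(F)=\frac1m\operatorname{dist}(v_j,\operatorname{aff}F). \]
Thus $\sum_jX_j=k$, and the vector $b=(b_j)$ is supported on $M$. For a random
variable $Y$ and an event $\mathcal A$, we write $\E[Y;\mathcal A]$ for the
expectation of $Y$ times the indicator of $\mathcal A$.

\begin{lem}\label{ident}
We have
\begin{equation}\label{basic}
 \E u=0,\qquad \sum_jg_j=0,\qquad \sum_j g_jv_j\tp=I.
\end{equation}
Moreover $\E b_j=1/m$ for every $j$, and $u=-m\sum_jb_jg_j$.
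\end{lem}

\begin{proof}
The divergence theorem gives $\int_{\partial P}u=0$ and
$\int_{\partial P}u\,x\tp=VI$. The first identity gives $\E u=0$, hence
$\sum_jg_j=0$ and $g_j=\E[(1-X_j)u]$. The centroid of $F$ is
$\frac1d\sum_j(1-X_j)v_j$, so the second identity gives
$\sum_jg_jv_j\tp=(dV/S)I=I$.

Let $h$ be the value of $\langle u,\cdot\rangle$ on $F$. Then $\E h=dV/S=1$ and
$mb_j=h-\langle u,v_j\rangle$. The remaining assertions now follow from
(\ref{basic}).
\end{proof}

Let $H=\E[uu\tp]$. The $g_j$ span $\R^d$ by (\ref{basic}), so the values of $u$
do too, and $H$ is invertible. Since $H$ has trace $1$, formula (\ref{tau})
gives
\begin{equation}\label{H}
 \tau(P)^2\ge(d!\,V)^2\det H,\qquad\text{with equality only if }H=I/d.
\end{equation}
The coordinates of $\hat u=H^{-1/2}u$ are orthonormal random variables. So
Bessel's inequality gives
\begin{equation}\label{bessel}
 |\E[Y\hat u]|^2\le\E Y^2,\qquad\text{with equality only if }
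 Y=\langle\E[Y\hat u],\hat u\rangle\text{ almost surely}.
\end{equation}

Given a partition into nonempty classes $A_1,\dots,A_k$, we use the following
notation. The class containing $j$ has index $a(j)$, and
\[ n_a=|A_a|,\qquad c_a=\frac1{n_a}\sum_{j\in A_a}v_j,\qquad
 w_j=v_j-c_{a(j)},\qquad N_a=|M\cap A_a|. \]
By (\ref{basic}),
\begin{equation}\label{gw}
 G_a:=\sum_{j\in A_a}g_j=-\E[(N_a-1)u],\qquad
 \sum_jg_jw_j\tp=I-\sum_aG_a(c_a-c_1)\tp.
\end{equation}

\begin{lem}\label{segments}
For every partition and all $t_1,\dots,t_k>0$,
\[ \det\Big(\sum_jt_{a(j)}w_jw_j\tp\Big)\le
 (d!\,V)^2\prod_a\frac{t_a^{\,n_a-1}}{n_a}. \]
\end{lem}

\begin{proof}
In each class, join one vertex to all the others. This gives $d$ segments in
$P$. Let $L$ be the $d\times d$ matrix of their edge vectors. The mixed volume of
the segments is $|\det L|/d!$, and it is at most $V$ because mixed volumes are
monotone under inclusion \cite[Section 5.1]{Sch}. The matrix in the lemma equals
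$LTL\tp$, where $T$ is block diagonal with blocks $t_a(I-\one\one\tp/n_a)$ of
size $n_a-1$. Such a block has determinant $t_a^{n_a-1}/n_a$.
\end{proof}

We first treat transversal polytopes and their limits.

\begin{lem}\label{exact}
Let the $d$-polytope $P$ be a limit of transversal generic polytopes. Then
$\tau(P)\ge\tau(Q_{d,k})$, with equality only if $P$ is similar to $Q_{d,k}$.
\end{lem}

\begin{proof}
Rescale all the polytopes so that $S=dV$. Pass to a subsequence along which the
partition and the family of sets $M(F)$ are constant, and the vertices, normals
and probabilities converge. In the limit we obtain points $v_1,\dots,v_n$ with
convex hull $P$ and a random pair $(M,u)$ with these properties: $|u|=1$;
(\ref{basic}) holds; $N_a=1$ and $n_a\ge2$ for all $a$; and $\langle
u,v_j\rangle$ takes the same value for all $j\notin M$. The proofs of
(\ref{H})--(\ref{gw}) and of Lemma \ref{segments} apply to these data.

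Put $y_j=\sqrt{n_{a(j)}}\,H^{-1/2}g_j$. By (\ref{bessel}),
\begin{equation}\label{trace}
 \sum_j|y_j|^2\le\E\sum_jn_{a(j)}\Big(X_j-\frac1{n_{a(j)}}\Big)^2
 =\sum_a(n_a-1)=d.
\end{equation}
Hence $\det(\sum_jy_jy_j\tp)\le1$. All $G_a$ vanish, so $\sum_jg_jw_j\tp=I$. Now
(\ref{CB}) and Lemma \ref{segments} give
\[ \det H\ge\det\Big(\sum_jn_{a(j)}g_jg_j\tp\Big)
 \ge\det\Big(\sum_j\frac{w_jw_j\tp}{n_{a(j)}}\Big)^{-1}
 \ge\frac{\prod_an_a^{n_a}}{(d!\,V)^2}. \]
The inequality follows from (\ref{H}) and Lemma \ref{Q}.

Suppose that equality holds. Then the $n_a$ differ by at most one, $H=I/d$,
$\sum_jy_jy_j\tp=I$, and (\ref{trace}) is an equality. The linear relations among
the $g_j$ form a space of dimension $k$, so they are spanned by the relations
$G_a=0$. The Gram matrix of the $y_j$ is therefore the orthogonal projection
whose kernel is spanned by the indicator vectors of the classes.

Next, $\sum_jg_j(w_j-d\,n_{a(j)}g_j)\tp=I-I=0$. So $w_j-d\,n_{a(j)}g_j$ is
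constant on each class. Its sum over a class is zero, and hence
\[ w_j=d\,n_{a(j)}g_j=\sqrt{d\,n_{a(j)}}\;y_j. \]
It follows that the $w_j$ form $k$ pairwise orthogonal regular simplices with
centre $0$ and circumradii $\sqrt{d(n_a-1)}$.

Finally, equality in (\ref{bessel}) gives $\langle u,w_j\rangle=1-n_{a(j)}X_j$
almost surely. This equals $1$ for $j\notin M$, and every class contains such a
$j$. So $\langle u,c_a\rangle$ is almost surely independent of $a$. Since $H$ is
invertible, $c_1=\dots=c_k$. Thus $P$ is congruent to $Q_{d,k}$.
\end{proof}

We return to an arbitrary generic $P$. Put
\[ \gamma_j=\sqrt m\,H^{-1/2}g_j,\qquad
 r_j=\sqrt m\,(X_j-1/m)+\langle\gamma_j,\hat u\rangle. \]
Let $\Gamma$ be the $n\times n$ Gram matrix of the $\gamma_j$. It has rank $d$.
Let $\lambda_1,\dots,\lambda_d$ be its nonzero eigenvalues and $\Pi$ the
orthogonal projection onto its kernel. We call
\[ \Psi=-\sum_i\log\lambda_i=-\log\det\Big(\sum_j\gamma_j\gamma_j\tp\Big) \]
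the \emph{deficit} of $P$. In terms of the deficit, (\ref{H}) reads
\begin{equation}\label{deficit}
 \tau(P)^2\ge e^{\Psi}\,m^d\,(d!\,V)^2\det\Big(\sum_jg_jg_j\tp\Big).
\end{equation}

\begin{lem}\label{psi}
\begin{itemize}
\item[(a)] $(m-2)q_j+1/m=\Gamma_{jj}+\E r_j^2$ for every $j$.
\item[(b)] $0\le\E|r|^2\le\Psi$ and $\|\Gamma-(I-\Pi)\|\le2\sqrt\Psi+\Psi$.
\item[(c)] $\Gamma b=X-\one/m-r/\sqrt m$.
\item[(d)] $\tau(P)^2\ge e^\Psi m^d/\binom{n-1}{d}$.
\end{itemize}
\end{lem}

\begin{proof}
By the definition of $g_j$ we have $\E[r_j\hat u]=0$. Hence
$m\,\E(X_j-1/m)^2=|\gamma_j|^2+\E r_j^2$, which is (a).

Summing (a) over $j$ gives $d=\sum_i\lambda_i+\E|r|^2$. Therefore
\[ \Psi=\E|r|^2+\sum_i(\lambda_i-1-\log\lambda_i)
 \ge\E|r|^2+\sum_i\big(\sqrt{\lambda_i}-1\big)^2. \]
In particular $|\lambda_i-1|\le(2+\sqrt\Psi)\,|\sqrt{\lambda_i}-1|$, and (b)
follows.

Lemma \ref{ident} gives $\hat u=-\sqrt m\sum_jb_j\gamma_j$. Substituting this in
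the definition of $r_j$ proves (c).

By the Cauchy--Binet formula, $\det\sum_j(v_j-v_1)(v_j-v_1)\tp$ is a sum of
$\binom{n-1}{d}$ terms, each at most $(d!\,V)^2$. Since
$\sum_jg_j(v_j-v_1)\tp=I$, part (d) follows from (\ref{CB}) and (\ref{deficit}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymp}]
For generic $P$ the inequality follows from Lemma \ref{psi}(b),(d), and it
extends to all $P$ by continuity. Since $\binom{n-1}{d}\le\binom nk\le(em)^k$,
Lemma \ref{Q} shows that the infimum of $\tau^2$ lies between $m^d(em)^{-k}$ and
$m^d(em)^k$. As $d/k\to\infty$, the infimum of $\tau^{1/d}$ is therefore
$(1+o(1))\sqrt{d/k}$. For $V=1$ we have
$S=d^{3/2}(d!)^{-1/d}\tau^{1/d}=(e+o(1))\sqrt d\,\tau^{1/d}$.
\end{proof}

In the next five lemmas we assume that $d\ge k^{c_0}$ and that $P$ is generic
with
\begin{equation}\label{near}
 \tau(P)^2\le m^ne^{2k/m}.
\end{equation}
We write $O^*(x)$ for a quantity of absolute value at most $(k\log n)^cx$, where
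$c$ is an absolute constant that does not depend on $c_0$. For example,
$1/m=O^*(1/n)$. Since $k\le n^{1/c_0}$ and $n\ge2^{c_0}$, a quantity that is
$O^*(n^{-1/4})$ can be made as small as we wish, uniformly in $k$, $d$ and $P$,
by choosing $c_0$ large. We use this finitely many times without further comment.

Put $\varepsilon=1/(20k^2)$ and $\theta=\min(|b-X|,1)$. We call a facet
\emph{good} if $\theta\le\varepsilon$, and \emph{bad} otherwise. For a good
facet, $|b_j-1|\le\varepsilon$ for all $j\in M$. Let $\Gamma_M$ be the principal
submatrix of $\Gamma$ indexed by $M$.

\begin{lem}\label{first}
For every facet,
\begin{equation}\label{theta}
 \theta\le2\sqrt k\,\xi,\qquad\text{where }\
 \xi=\|\Gamma_M-I\|+\frac1m+\frac{|r|}{\sqrt m}.
\end{equation}
Moreover $\max_jq_j=O^*(1/n)$, and each of $\sum_j|q_j-1/m|$, $\E\theta$ and
$\Prob(\mathrm{bad})$ is $O^*(n^{-1/2})$.
\end{lem}

\begin{proof}
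The vectors $b$ and $X$ are supported on $M$, so Lemma \ref{psi}(c) gives
\[ \Gamma_M(b-X)_M=(I-\Gamma_M)\one-\one/m-r_M/\sqrt m. \]
The right side has norm at most $\sqrt k\,\xi$. If $\xi\le1/2$, the eigenvalues
of $\Gamma_M$ are at least $1/2$, and (\ref{theta}) follows. If $\xi>1/2$, then
(\ref{theta}) holds because $\theta\le1$.

By (\ref{near}) and Lemma \ref{psi}(d), $\Psi=O^*(1)$. Since $\|\Pi\|=\sqrt k$,
Lemma \ref{psi}(b) gives $\|\Gamma-I\|=O^*(1)$. Lemma \ref{psi}(a) now gives
$\max_jq_j=O^*(1/n)$, and also
\begin{equation}\label{q}
 |mq_j-1|\le|\Gamma_{jj}-1|+\E r_j^2+2q_j+1/m.
\end{equation}
The sum of the right side over $j$ is at most
$\sqrt n\,\|\Gamma-I\|+\Psi+3k=O^*(n^{1/2})$. This bounds $\sum_j|q_j-1/m|$.
Finally,
\[ \E\|\Gamma_M-I\|^2=\sum_{i,j}\E[X_iX_j]\,(\Gamma-I)_{ij}^2
 \le\|\Gamma-I\|^2\max_jq_j=O^*(1/n). \]
Together with $\E|r|^2\le\Psi$, this gives $\E\xi=O^*(n^{-1/2})$. The same bound
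follows for $\E\theta$ and for $\Prob(\mathrm{bad})\le\E\theta/\varepsilon$.
\end{proof}

If $v_j$ is a vertex of $F$, let $F^j$ be the facet adjacent to $F$ along the
ridge opposite to $v_j$. It is obtained from $F$ by exchanging $v_j$ for a vertex
$v_i$ with $i\in M(F)$. The pyramid over $F$ with apex $v_i$ is also the pyramid
over $F^j$ with apex $v_j$. Computing its volume in both ways gives the exchange
relation
\begin{equation}\label{exchange}
 \mu(F)\,b_i(F)=\mu(F^j)\,b_j(F^j).
\end{equation}
Let $p_j$ be the probability that $F$ is good, $v_j\in F$, and $F^j$ is bad. Put
$B=\sum_jb_j$.

\begin{lem}\label{neighbours}
For every $j$,
\begin{equation}\label{pj}
 \frac{p_j}{2d}\le\E[b_j;\mathrm{bad}]\le
 \frac1m-q_j+\frac2\varepsilon\,\E[X_j\theta].
\end{equation}
Consequently $\E[B;\mathrm{bad}]=O^*(n^{-1/2})$ and $\sum_jp_j=O^*(n^{1/2})$.
\end{lem}

\begin{proof}
If $F$ is good, (\ref{exchange}) gives $\mu(F)\le2\mu(F^j)b_j(F^j)$. Every facet
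has $d$ neighbours, so it occurs as $F^j$ for at most $d$ facets $F$. This proves
the first inequality. For the second, recall that $\E b_j=1/m$, and note that
\[ \E[b_j;\mathrm{good}]\ge\E[X_j(1-\theta);\mathrm{good}]
 \ge q_j-\E[X_j;\mathrm{bad}]-\E[X_j\theta]
 \ge q_j-\frac2\varepsilon\,\E[X_j\theta]. \]
The sum over $j$ of the right side of (\ref{pj}) is $2k\,\E\theta/\varepsilon$,
which is $O^*(n^{-1/2})$ by Lemma \ref{first}.
\end{proof}

Since $\Prob(\mathrm{good})\ge1/2$, Lemma \ref{neighbours} provides a good facet
$F_0$ with only $O^*(n^{1/2})$ bad neighbours. We relabel the vertices so that
$M(F_0)=\{1,\dots,k\}$, and put
\[ J=\{j>k: F_0^j\text{ is bad}\},\qquad\text{so that }|J|=O^*(n^{1/2}). \]
For $j>k$, let $v_{a(j)}$ be the vertex that replaces $v_j$ in $F_0^j$. For
$j\le k$, let $a(j)=j$. The fibres of the map $a$ form a partition
$A_1,\dots,A_k$.

Let $\be_1,\dots,\be_k$ be the standard basis of $\R^k$, and define
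$z_j\in\R^k$ by
\[ z_j=\frac{\be_j}{b_j(F_0)}\quad(j\le k),\qquad
 (z_j)_l=1-\frac{b_l(F_0^j)}{b_j(F_0^j)\,b_l(F_0)}\quad(j>k,\ 1\le l\le k). \]
We measure these vectors with the seminorm $\osc(x)=\max_lx_l-\min_lx_l$. If
$j>k$ and $j\notin J$, then the coordinate $a(j)$ of $z_j$ equals $1$, and the
others have absolute value at most $4\varepsilon$. If $j\le k$, then
$|1/b_j(F_0)-1|\le2\varepsilon$. Hence
\begin{equation}\label{close}
 \osc(z_j-\be_{a(j)})\le8\varepsilon\qquad\text{for all }j\notin J.
\end{equation}

\begin{lem}\label{gale}
\begin{itemize}
\item[(a)] Every facet $F$ satisfies $\osc\big(\sum_jb_j(F)z_j\big)=0$.
\item[(b)] Let $F$ be a facet, and let $a'\colon M(F)\to\{1,\dots,k\}$ satisfy
 $\osc(z_j-\be_{a'(j)})<1/k$ for all $j\in M(F)$. Then $a'$ is a bijection.
\item[(c)] Let $\mathcal N$ be the event that $F$ is not transversal to
 $A_1,\dots,A_k$. Then each of $\Prob(M\cap J\ne\emptyset)$, $\Prob(\mathcal N)$
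 and $\E[B;\mathcal N]$ is $O^*(n^{-1/2})$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For each facet, the vector $b$ lists the values of an affine function at
$v_1,\dots,v_n$. The affine function with values
\[ b(F)-\sum_{j>k}\frac{b_j(F)}{b_j(F_0^j)}\,b(F_0^j) \]
vanishes at all vertices of $F_0$. So this vector equals $t\,b(F_0)$ for some
$t\in\R$. Dividing its $l$-th coordinate by $b_l(F_0)$, for $l\le k$, we see that
every coordinate of $\sum_jb_j(F)z_j$ equals $t+\sum_{j>k}b_j(F)$.

(b) Let $x=\sum_{j\in M}b_j\be_{a'(j)}$. By (a) and the hypothesis,
$\osc(x)<B/k$. The coordinates of $x$ have sum $B$, so the largest is at least
$B/k$. Hence none of them is zero. So $a'$ is onto, and therefore bijective.

(c) By Lemma \ref{first},
$\Prob(M\cap J\neq\emptyset)\le|J|\max_jq_j=O^*(n^{-1/2})$. By (b) and
(\ref{close}), this event contains $\mathcal N$. Finally,
$\E[B;\mathcal N]\le\E[B;\mathrm{bad}]+2k\,\Prob(\mathcal N)$, and Lemma
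\ref{neighbours} applies.
\end{proof}

So far we have used only the crude bound $\Psi=O^*(1)$. The partition lets us
improve it enough to control every single vertex.

\begin{lem}\label{second}
We have $\Psi=O^*(n^{-1/2})$, and $p_j=O^*(n^{-1/4})$ for every $j$.
\end{lem}

\begin{proof}
By Lemmas \ref{first} and \ref{gale}(c),
\[ \frac{n_a}m=\sum_{j\in A_a}q_j+O^*(n^{-1/2})
 =\E N_a+O^*(n^{-1/2})=1+O^*(n^{-1/2}). \]
In particular $n_a\ge m/2$. The distance from $c_a$ to $\operatorname{aff}F$ is
$(m/n_a)\sum_{j\in A_a}b_j\le2B$. All the $c_a$ lie on the same side of this
hyperplane, so $|\langle u,c_a-c_1\rangle|\le2B$. Since $N_l=1$ outside
$\mathcal N$, the first formula of (\ref{gw}) gives
\[ |\langle G_l,c_a-c_1\rangle|\le2k\,\E[B;\mathcal N]=O^*(n^{-1/2})
 \qquad(1\le a,l\le k). \]
By the second formula of (\ref{gw}) and the identity $\det(I-YZ)=\det(I-ZY)$,
\[ \det\Big(\sum_jg_jw_j\tp\Big)
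 =\det\big(\delta_{al}-\langle G_l,c_a-c_1\rangle\big)_{a,l=1}^k
 =1+O^*(n^{-1/2}). \]
Now (\ref{CB}) and Lemma \ref{segments}, with all $t_a=1$, give
\[ (d!\,V)^2\det\Big(\sum_jg_jg_j\tp\Big)
 \ge\det\Big(\sum_jg_jw_j\tp\Big)^2\prod_an_a
 =m^k\big(1+O^*(n^{-1/2})\big). \]
Comparing (\ref{deficit}) with (\ref{near}), we obtain $\Psi=O^*(n^{-1/2})$.

Next we bound the entries of $\Gamma-I$. Let $f_a\in\R^n$ be the indicator vector
of $A_a$ divided by $\sqrt{n_a}$, and let $\Pi_0=\sum_af_af_a\tp$. This is an
orthogonal projection of rank $k$, with entries between $0$ and $2/m$. By
(\ref{gw}) and (\ref{bessel}),
\[ f_a\tp\Gamma f_a=\frac m{n_a}\,\big|\E[(N_a-1)\hat u]\big|^2
 \le2k^2\,\Prob(\mathcal N)=O^*(n^{-1/2}). \]
Lemma \ref{psi}(b) now gives $\|\Gamma-(I-\Pi)\|=O^*(n^{-1/4})$. In particular
all $\lambda_i\ge1/2$, and so
\[ \|\Pi-\Pi_0\|^2=2\sum_af_a\tp(I-\Pi)f_a\le4\sum_af_a\tp\Gamma f_a
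 =O^*(n^{-1/2}). \]
Writing $\Gamma-I=\big(\Gamma-(I-\Pi)\big)-(\Pi-\Pi_0)-\Pi_0$, we see that every
entry of $\Gamma-I$ is $O^*(n^{-1/4})$.

It follows from (\ref{q}) that $q_j-1/m=O^*(n^{-5/4})$. It also follows that
$\|\Gamma_M-I\|=O^*(n^{-1/4})$ for every facet. Hence, by the Cauchy--Schwarz
inequality,
\[ \E[X_j\xi]\le q_j\,O^*(n^{-1/4})+\sqrt{q_j\Psi/m}=O^*(n^{-5/4}). \]
By (\ref{theta}) and (\ref{pj}), $p_j=O^*(n^{-1/4})$.
\end{proof}

\begin{lem}\label{transversal}
The polytope $P$ is transversal.
\end{lem}

\begin{proof}
Let $j\in J$. By Lemmas \ref{first}, \ref{gale}(c) and \ref{second},
\[ \Prob(\mathrm{bad})+\Prob(M\cap J\ne\emptyset)+p_j<1. \]
So there is a good facet $F$ with $M(F)\cap J=\emptyset$, hence with $v_j\in F$,
such that $F^j$ is good as well. Let $v_i$ be the vertex that replaces $v_j$, and
write $b=b(F)$ and $b'=b(F^j)$. Apply Lemma \ref{gale}(a) to both facets and
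subtract. Modulo multiples of $\one$, we obtain
\[ b'_j(z_j-z_i)\equiv(b_i-b'_j)z_i
 +\sum_{l\in M(F)\setminus\{i\}}(b_l-b'_l)z_l. \]
The right side has $k$ terms. Their coefficients have absolute value at most
$2\varepsilon$, and their vectors have $\osc\le2$ by (\ref{close}). Since
$b'_j\ge1/2$, we get $\osc(z_j-z_i)\le8k\varepsilon$, and therefore
\[ \osc(z_j-\be_{a(i)})\le8(k+1)\varepsilon<1/k. \]
Put $a'(j)=a(i)$. For $j\notin J$, put $a'(j)=a(j)$. Then
$\osc(z_j-\be_{a'(j)})<1/k$ for all $j$. By Lemma \ref{gale}(b), every facet is
transversal to the partition into the fibres of $a'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{Q}, the inequality says that $\tau(P)\ge\tau(Q_{d,k})$, and
$Q_{d,k}$ attains it. Let $P$ have at most $d+k$ vertices, and suppose that
$\tau(P)\le\tau(Q_{d,k})$. Then $\tau(P)^2\le m^ne^{k/m}$, so all generic
polytopes sufficiently close to $P$ satisfy (\ref{near}). They are transversal by
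Lemma \ref{transversal}. By Lemma \ref{exact}, $\tau(P)=\tau(Q_{d,k})$ and $P$ is
similar to $Q_{d,k}$.
\end{proof}

\begin{thebibliography}{BBN}

\bibitem[BBN]{BBN} K. Ball, K. J. B\"or\"oczky and A. Naor, Approximate
isoperimetry for convex polytopes, preprint, 2025.

\bibitem[BB]{BB} K. B\"or\"oczky and K. B\"or\"oczky Jr., Isoperimetric problems
for polytopes with a given number of vertices, Mathematika 43 (1996), 237--254.

\bibitem[BK]{BK} K. J. B\"or\"oczky and \'A. Kov\'acs, The isoperimetric problem
for 3-polytopes with six vertices, preprint, 2019.

\bibitem[FT]{FT} L. Fejes T\'oth, Regular Figures, Pergamon Press, 1964.

\bibitem[G]{G} B. Gr\"unbaum, Convex Polytopes, second edition, Springer, 2003.

\bibitem[H]{H} H. Hadwiger, Vorlesungen \"uber Inhalt, Oberfl\"ache und
Isoperimetrie, Springer, 1957.

\bibitem[HL]{HL} \'A. G. Horv\'ath and Z. L\'angi, Maximum volume polytopes
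inscribed in the unit sphere, Monatsh. Math. 181 (2016), 341--354.

\bibitem[P]{P} C. M. Petty, Surface area of a convex body under affine
transformations, Proc. Amer. Math. Soc. 12 (1961), 824--828.

\bibitem[Sch]{Sch} R. Schneider, Convex Bodies: The Brunn--Minkowski Theory,
second edition, Cambridge University Press, 2014.

\bibitem[Si]{Si} M. Simonovits, A method for solving extremal problems in graph
theory, stability problems, in: Theory of Graphs (Tihany, 1966), Academic Press,
1968, 279--319.

\end{thebibliography}

\end{document}
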